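\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathscr F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Scale invariance and the Yang-Baxter equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones constructed scale invariant transfer matrices from solutions of his ABC equation. In the quantum $SO(3)$ planar algebra he found by calculation that the solutions satisfy the Yang-Baxter equation, so that the transfer matrices commute. We prove the same in every positive definite planar algebra to which his construction applies, for any non-resonant rational or trigonometric family of solutions passing through the identity. The proof uses positivity and needs no formula for the solutions. The constant in the non-resonance condition is optimal, and for families missing the identity we show that scale invariant transfer matrices need not commute.
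\end{abstract}
\maketitle

\section{Introduction}
One may ask a transfer matrix to respect a change of scale, or one may ask it to belong to a commuting family. The first demand is met when a line can be moved across a trivalent vertex, the second when it can be moved across a crossing. These local conditions are the ABC equation of Jones \cite{J1} and the Yang-Baxter equation \cite{Ba}. One has five free strings and the other has six, and they appear to be unrelated.

In \cite{J1} Jones solved the ABC equation in the planar algebra $\mathcal Q$ of quantum $SO(3)$. This gave a one parameter family of transfer matrices on the semicontinuous limit of \cite{J2}. He recognised the solution as the Izergin-Korepin $R$-matrix \cite{IK}, deduced that the family commutes, and remarked that he knew no a priori reason for the appearance of the Yang-Baxter equation. In this paper we give one.

Here is what we prove. We keep the hypotheses of Jones' general construction: $\mathcal P$ is a positive definite planar algebra, the spin doubling isometry $Y$ is rotationally invariant, and rotation by $\pi$ is trivial on $P_4$. We assume no braiding, no skein theory and no bound on $\dim P_4$. Let $L(u)\in P_4$ be an exponential polynomial in $u$ with $L(0)=1$, whose exponents satisfy the non-resonance condition of definition \ref{family}. This condition holds for all rational and hyperbolic families, for generic trigonometric ones, and for Jones' solutions at every $d>2$, roots of unity included. Theorem \ref{main} says that \emph{the pair $L(u),L(u+2)$ solves the ABC equation for all $u$ if and only if $L$ satisfies the Yang-Baxter equation and degenerates to $YY^*$ at $u=2$.} In that case the scale invariant transfer matrices exist for all $u$ outside a countable set, which we determine, and they commute (theorem \ref{commute}).

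The idea is as follows. The ABC equation makes a transfer matrix commute with the one obtained by shifting the spectral parameter one step. Along a certain line of parameters the shifted matrix is the adjoint, so there the transfer matrix is normal. Fuglede's theorem then carries commutation from one step to any number of steps, and interpolation does the rest.

The passage from the Yang-Baxter equation to the ABC equation is the fusion procedure of \cite{KRS}, and in factorised scattering the ABC equation is known as the bootstrap equation. See \cite{LGJ} for trivalent lattice models obtained from $R$-matrices. Our contribution is the converse. The closest earlier observation is that a line which passes through vertices also passes through anything built from them. This is used for certain Yangian Lax operators in \cite{Fr}, and our lemma \ref{ladder} is an instance of it. In our setting it gives the Yang-Baxter equation directly only at a few values of the spectral parameter. Other simple routes to that equation are Fendley's conserved currents in braided categories \cite{Fe}, and the recent theorem of Sanatani, Shiraishi and Ishii \cite{SSI} that Reshetikhin's condition on a Hamiltonian is sufficient. That condition is the lowest order part of the Yang-Baxter equation itself, and we assume nothing of the kind.

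One would like to say simply that the ABC equation always produces commuting transfer matrices. This is false. In theorem \ref{counter} we give a polynomial family of solutions, for a spin chain with six states, to which Jones' construction applies but whose transfer matrices do not commute. The only hypothesis it lacks is $L(0)=1$. Nor can the non-resonance condition be dropped from theorem \ref{main}, and the constant $\pi/2$ in it is best possible (proposition \ref{sharp}). We have not decided whether commutation alone survives for resonant families through the identity; see remark \ref{open}.

\section{Scale invariant transfer matrices.}
\subsection{Definitions.}\label{defs}
Throughout, $\mathcal P=(P_n)$ is an unshaded, spherical, positive definite planar algebra \cite{J3}, with $P_0=\C$ and $\dim P_n<\infty$. We read elements of $P_{m+n}$ as morphisms $X^m\to X^n$, where $X$ is a single string. A subscript $i$ on a morphism means that it is applied starting at the $i$th string, the other strings being left alone. The rotation of $P_4=\End(X^2)$ by $\pi/2$ is $\F$. As in the existence theorem of \cite[\S 2.2]{J1} we make the standing assumption:
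\[
\F^2=\mathrm{id},\qquad Y:X\to X^2\text{ is rotationally invariant},\qquad Y^*Y=1.
\]

Since $\F^2$ is an antiautomorphism, $P_4$ is commutative. If $a\in\End(X)$ then $a\otimes 1=\F^2(a\otimes1)$ has the form $1\otimes a'$, and closing the second string shows that $a$ is a scalar. So $X$ is simple. Also $P_3=\C Y$, since for an isometry $Z$ orthogonal to $Y$ the elements $YZ^*$ and $ZY^*$ would not commute. Thus there is a character $\chi$ of $P_4$ with
\[
xY=\chi(x)Y,\qquad Y^*x=\chi(x)Y^* .
\]
After multiplying $Y$ by a phase we may suppose that $Y^*$ is $Y$ turned upside down, so both are drawn as an unlabelled trivalent vertex. Put
\[
I=YY^*,\qquad H=\F I=Y_1^*Y_2=Y_2^*Y_1,\qquad E=\F1 .
\]

When a $4$-box is drawn as a cross we take the bottom and right legs as inputs, and the left and top legs as outputs. Reflecting the cross in either of its two lines gives the antilinear involution $x^\dagger=\F(x^*)$. The \emph{transfer matrix} $T(x^{(1)},\dots,x^{(k)})$ is the operator on $P_k$ given by a row of $k$ crosses with periodic boundary conditions.

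\begin{definition}[\cite{J1}]
A triple $(A,B,C)$ in $P_4$ is a \emph{solution} of the ABC equation if
\begin{equation}\label{ABC}
A_1B_2Y_1=Y_2C .
\end{equation}
A \emph{coherent choice} is a map $w\mapsto x(w)$ from words on $\{0,1\}$ to $P_4$ such that every $(x(w0),x(w1),x(w))$ is a solution.
\end{definition}

We recall from \cite[\S 2.2]{J1} how these are used. To a planar binary rooted tree $t$ with $k$ leaves one attaches $\mathcal H_t=P_k$, and to the doubling of the $i$th leaf one attaches $Y_i$. The direct limit $\mathcal H$ is the semicontinuous limit. Leaves are coded by words, so a coherent choice gives a transfer matrix on each $\mathcal H_t$. By \eqref{ABC} these are compatible with the inclusions, and the resulting operator on $\mathcal H$ is called a \emph{scale invariant transfer matrix}. One may also start from any fixed tree and make a coherent choice above each of its leaves.

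Let $\alpha(x)=\F(x^{-1})$. Jones shows that if $(A,B,C)$ is a solution then so are
\begin{equation}\label{moves}
(\alpha^{-1}(B),C,A)\quad\text{and}\quad (C,\alpha(A),B),
\end{equation}
when they are defined. A solution \emph{scales} if all integer powers of $\alpha$ are defined on $A$, $B$ and $C$. Iterating \eqref{moves} then gives a coherent choice with $x(0)=A$ and $x(1)=B$.

\subsection{Two consequences of the ABC equation.}
Define a linear map $K$ on $P_4$ by
\[
Kx=Y_1^*x_2Y_1=\F(H\,\F x).
\]
The two expressions are isotopic diagrams. From them we get $K1=1$ and $(Kx)^\dagger=Hx^\dagger$.

\begin{lemma}\label{linear}
If $(A,B,C)$ is a solution then so is $(B^\dagger,A^\dagger,C^\dagger)$, and
\[
\chi(A)\,KB=HC,\qquad \chi(\F B)\,HA=KC .
\]
\end{lemma}
\begin{proof}
For the first assertion, draw \eqref{ABC} with crosses and reflect it in a vertical line. Multiplying \eqref{ABC} on the left by $Y_1^*$ gives the first formula. The second is obtained by applying $\dagger$ to the first formula for $(B^\dagger,A^\dagger,C^\dagger)$.
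\end{proof}

When $H$ is invertible so is $K$, and we define the \emph{shift}
\[
\Phi x=K^{-1}(Hx).
\]
It is an invertible linear map which depends only on $Y$. Every solution satisfies
\begin{equation}\label{shift}
\Phi C=\chi(A)B,\qquad C=\chi(\F B)\,\Phi A .
\end{equation}
Put $\theta=\chi(H)\neq0$. We have $KH=\F(HI)=\theta H$ and $KE=I$. Also $KI=\F(H^2)=H^2$, because $H^2$ is a square of trivalent vertices. Hence
\begin{equation}\label{orbit}
\Phi 1=\theta^{-1}H,\qquad \Phi^21=\theta^{-1}I,\qquad \Phi^31=E=1^\dagger .
\end{equation}
Since $\dagger$ exchanges $K$ with multiplication by $H$, we also have
\begin{equation}\label{reverse}
(\Phi x)^\dagger=\Phi^{-1}x^\dagger .
\end{equation}

\begin{lemma}\label{ladder}
If $(A,B,C)$ is a solution then $H_2C_1A_2=A_1C_2H_1$.
\end{lemma}
\begin{proof}
Rotating \eqref{ABC} by $\pi$ and using $\F^2=\mathrm{id}$ gives $Y_2^*B_1A_2=CY_1^*$. So
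\[
H_2C_1A_2=Y_3^*Y_2C_1A_2=Y_3^*A_1B_2Y_1A_2=A_1Y_3^*B_2A_3Y_1=A_1C_2Y_2^*Y_1 .\qedhere
\]
\end{proof}

\subsection{Families of solutions.}
An \emph{exponential polynomial} is a finite sum $\sum p_\lambda(u)e^{\lambda u}$, where the $p_\lambda$ are scalar or vector valued polynomials. The $\lambda$ with $p_\lambda\neq0$ are its \emph{exponents}, and their imaginary parts are its \emph{frequencies}.

\begin{definition}\label{family}
Let $L:\C\to P_4$ be an exponential polynomial. It is a \emph{family} if for every $u$ there is a $C(u)$ such that $(L(u),L(u+2),C(u))$ is a solution. Equivalently,
\begin{equation}\label{fam}
(1-I_2)L(u)_1L(u+2)_2Y_1=0 .
\end{equation}
It is \emph{regular} if $L(0)=1$. It is \emph{non-resonant} if at least one of the following holds:
\begin{enumerate}
\item[(i)] the additive group generated by its frequencies meets $\pi\Z$ only in $0$;
\item[(ii)] $L(u)^*=L(\bar u)$, and all its frequencies lie in $(-\pi/2,\pi/2)$.
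\end{enumerate}
\end{definition}

The number $2$ only fixes the unit of $u$. Non-resonance will be used through the following elementary substitute for Carlson's theorem.

\begin{lemma}\label{interp}
An exponential polynomial $f$ is zero in each of these cases:
\begin{enumerate}
\item no two of its frequencies differ by a non-zero integer multiple of $\pi$, and $f(2m)=0$ for $m=0,1,2,\dots$;
\item its frequencies lie in $(-\pi,\pi)$, and it vanishes on $2\Z$ and on $w+2\Z$ for some $w\notin2\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequences $m\mapsto m^j\mu^m$, for $j\geq0$ and $\mu\neq0$, are linearly independent. In case (1) the numbers $e^{2\lambda}$ are distinct, and the result follows. In case (2) each class modulo $\pi i\Z$ contains at most two exponents, and if there are two they differ by $\pi i$. So $f=\sum e^{\lambda u}(p_\lambda+e^{\pi iu}q_\lambda)$ with the $e^{2\lambda}$ distinct. We get $p_\lambda+q_\lambda=0=p_\lambda+e^{\pi iw}q_\lambda$, and $e^{\pi iw}\neq1$.
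\end{proof}

\begin{remark}
Exponential polynomials arise by themselves. Suppose that $H$ is invertible and $\Phi^2=e^{2D}$, where $e^{uD}$ satisfies (i). Let $(A,B,C)$ be a single solution which scales. By \eqref{shift}, iterating the second move in \eqref{moves} produces solutions whose entries are non-zero multiples of $\Phi^nA,\Phi^{n+2}A,\Phi^{n+1}A$, for all $n\geq0$. So $L(u)=e^{uD}A$ satisfies \eqref{fam} at $u=0,2,4,\dots$, and by lemma \ref{interp} it is a family.
\end{remark}

We now show that regularity forces both the invertibility of $H$ and a crossing symmetry.

\begin{proposition}\label{normal}
If there is a regular family $L$ then $H$ is invertible. If $L$ is also non-resonant then $L=gR$, where $g$ is a scalar exponential polynomial and $R$ is a regular family with the following properties.
\begin{enumerate}
\item[(a)] $R(u+2)=\Phi^2R(u)$.
\item[(b)] $R(u)^\dagger=\Phi^3R(-\bar u)$.
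\item[(c)] For $n\in\Z$ and $x=\Phi^nR(u)$, the triple $(x,\Phi^2x,\chi(x)\Phi x)$ is a solution, and $\chi(x)$ does not vanish identically in $u$. Moreover $\chi(\Phi R(u))=\overline{\chi(R(-\bar u))}$.
\item[(d)] $R(u)$ lies in the planar subalgebra generated by $Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
The entire function $\chi(L(u))$ equals $1$ at $0$. So by lemma \ref{linear}, $KL(u+2)$ lies in $HP_4$ for a dense set of $u$, hence for all $u$. At $u=-2$ this says $1\in HP_4$.

Let $M$ be the group generated by the exponents of $L$. The exponential polynomials with exponents in $M$ form a Laurent polynomial ring over $\C[u]$. This is a unique factorisation domain whose units are the $ce^{\lambda u}$ with $c\ne0$ and $\lambda\in M$. Write $L=gR$, where the coordinates of $R$ have no common factor and $R(0)=1$. Then $R$ satisfies \eqref{fam}.

No two frequencies of $R$ differ by a non-zero integer multiple of $\pi$. Under (i) this is clear. Under (ii), note that the difference between the largest and smallest frequency is additive under products. It is less than $\pi$ for $L$, hence for $R$.

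By \eqref{shift},
\[
\chi(R(u))R(u+2)=\chi(\F R(u+2))\,\Phi^2R(u),
\]
and the left side is not identically zero. Each of the vectors $R(u+2)$ and $\Phi^2R(u)$ has coprime coordinates, so they differ by a unit $ce^{\lambda u}$. They have the same finite set of exponents, so $\lambda=0$. Moving an exponential factor between $g$ and $R$ makes $c=1$, and does not change the differences of frequencies. This proves (a).

The exponential polynomial $R(-\bar u)^\dagger$ has the same frequencies as $R$. By \eqref{orbit} and \eqref{reverse} its value at $2m$ is
\[
(\Phi^{-2m}1)^\dagger=\Phi^{2m+3}1=\Phi^3R(2m).
\]
So (b) follows from lemma \ref{interp}(1). The $4$-box space $V$ of the subalgebra generated by $Y$ is invariant under $\Phi$, so it contains every $R(2m)$. Applying the same lemma to $R$ modulo $V$ gives (d).

For even $n$, (c) follows from (a), \eqref{shift} and $\chi(R(0))=1$. Now reflect the solution for $x=R(-\bar u)$ as in lemma \ref{linear}. By (b) and \eqref{reverse} we obtain the solution
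\[
\bigl(\Phi R(u),\ \Phi^3R(u),\ \overline{\chi(R(-\bar u))}\,\Phi^2R(u)\bigr).
\]
By \eqref{shift} the scalar here is $\chi(\Phi R(u))$. This proves (c) for $n=1$, and so by (a) for all odd $n$.
\end{proof}

We call $R$ a \emph{normalisation} of $L$. For a word $w$ let $n(w)$ be the number of $1$'s minus the number of $0$'s.

\begin{proposition}\label{exist}
Suppose $R(u)\neq0$. There is a coherent choice with $x(\emptyset)=R(u)$ if and only if
\begin{equation}\label{good}
\chi(\Phi^nR(u))\neq0\quad\text{for all }n\in\Z .
\end{equation}
In that case $x(w)$ is a non-zero multiple of $\Phi^{n(w)}R(u)$, and the transfer matrices do not depend on the choice.
\end{proposition}
\begin{proof}
By \eqref{shift} and induction on the length of $w$, a coherent choice has the form $x(w)=\kappa_w\Phi^{n(w)}R(u)$, with $\kappa_w\neq0$ and
\[
\kappa_{w0}\,\kappa_{w1}\,\chi(\Phi^{n(w)-1}R(u))=\kappa_w .
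\]
Conversely these equations imply coherence, by proposition \ref{normal}(c). They can be solved with $\kappa_\emptyset=1$ exactly when \eqref{good} holds. They determine the product of the $\kappa_w$ over the leaves of any tree.
\end{proof}

\begin{definition}\label{Tu}
Fix a tree $s$ with $k$ leaves and numbers $c_1,\dots,c_k$. If every $u+c_j$ satisfies \eqref{good}, let $T^u$ be the scale invariant transfer matrix obtained by making a coherent choice starting from $R(u+c_j)$ above the $j$th leaf.
\end{definition}

By proposition \ref{normal}(c), $T^u$ is defined for all but countably many $u$. The case treated in \cite[\S2.4]{J1} is $k=2$, $c_1=c_2$.

\section{The Yang-Baxter equation.}
\subsection{Transfer matrices in the annulus.}
The action of a transfer matrix on $P_k$ loses some information, so we work with the annular diagrams themselves. Two strings will be enough. The projections of $\mathcal P$ form a rigid C*-tensor category, and we let
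\[
\mathcal A=\bigoplus_{U}\Hom(U\otimes X^2,X^2\otimes U)
\]
be its annular algebra of weight $X^2$, where $U$ runs over the isomorphism classes of simple objects. This is a form of Ocneanu's tube algebra, and the facts we need are in \cite[\S3]{GJ}.

An element $f\in\Hom(X^m\otimes X^2,X^2\otimes X^m)$ defines $[f]_m\in\mathcal A$ by joining its last $m$ outputs to its first $m$ inputs around an annulus. Morphisms can be slid around the annulus, and multiplication is by stacking. In particular, for $h\in\End(X^m)$,
\begin{equation}\label{rules}
[(1\otimes h)f]_m=[f(h\otimes1)]_m,\qquad [f]_m[f']_n=[(f\otimes1)(1\otimes f')]_{m+n}.
\end{equation}
Reflection in the core circle makes $\mathcal A$ a $*$-algebra, and \emph{there is a trace $\Omega$ on $\mathcal A$ with $\Omega(a^*a)>0$ for $a\neq0$}. Since $X$ is simple, $f\mapsto[f]_1$ is the inclusion of a summand, so it is injective.

For $x,y\in P_4$ define the two site transfer matrix
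\[
S(x,y)=[y_2x_1]_1 .
\]
The core circle runs through two opposite legs of each box, so
\begin{equation}\label{adjoint}
S(x,y)^*=S(x^\dagger,y^\dagger).
\end{equation}

The next lemma is Fuglede's theorem \cite{Fu}, with its well known proof for a trace.

\begin{lemma}\label{fuglede}
If $a\in\mathcal A$ commutes with $a^*$ and with $b$, then $a^*$ commutes with $b$.
\end{lemma}
\begin{proof}
Expanding, and using the trace property and $aa^*=a^*a$, gives
$\Omega([a^*,b]^*[a^*,b])=\Omega([a,b]^*[a,b])=0$.
\end{proof}

\begin{lemma}\label{cut}
If $S(x,y)$ commutes with $S(1,z)$ then $x_2y_1z_2=z_1y_2x_1$.
\end{lemma}
\begin{proof}
The element $\rho=S(1,1)$ is the rotation of the annulus by one string, so it is invertible. By \eqref{rules} we have $S(1,z)=\rho[z]_0$ and
\[
S(x,y)\rho=[y_2x_1]_2=[x_3y_2]_2=\rho S(y,x).
\]
So the hypothesis says $S(y,x)[z]_0=[z]_0S(x,y)$. This is the equation $[x_2y_1z_2]_1=[z_1y_2x_1]_1$, and $[\,\cdot\,]_1$ is injective.
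\end{proof}

\subsection{Commuting transfer matrices.}
We come to the main step.

\begin{proposition}\label{steps}
Let $R$ be a normalisation of a non-resonant regular family, and put
\[
S_n(u,v)=S(\Phi^nR(u),\Phi^nR(v)).
\]
Then $S_m(u,v)$ commutes with $S_n(u,v)$ for all $m,n\in\Z$ and $u,v\in\C$.
\end{proposition}
\begin{proof}
First we treat neighbours. Let $x=\Phi^nR(u)$, $y=\Phi^nR(v)$, $x'=\Phi x$ and $y'=\Phi y$. Apply lemma \ref{ladder} to the solution in proposition \ref{normal}(c). The factor $\chi(x)$ is not identically zero in $u$, so it may be cancelled, and
\[
H_2x'_1x_2=x_1x'_2H_1 .
\]
The same holds for $y$. Hence, on four strings,
\[
H_3\,(y'_2y_3)(x'_1x_2)=(y_2y'_3)(x_1x'_2)\,H_1 .
\]
Since $H$ is invertible, \eqref{rules} gives
\begin{equation}\label{neighbours}
S_{n+1}S_n=[y'_2y_3x'_1x_2]_2=[y_2y'_3x_1x'_2]_2=S_nS_{n+1}.
\end{equation}

Next let
\[
\Sigma_n=\{(u,v)\in\C^2:\operatorname{Re}u=\operatorname{Re}v=1-n\}.
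\]
On $\Sigma_n$ we have $-\bar u=u+2(n-1)$. So \eqref{reverse} and proposition \ref{normal}(a),(b) give
\[
(\Phi^nR(u))^\dagger=\Phi^{3-n}R(u+2n-2)=\Phi^{n+1}R(u),
\]
and likewise for $v$. Thus $S_n^*=S_{n+1}$ on $\Sigma_n$ by \eqref{adjoint}, and $S_n$ is normal there by \eqref{neighbours}.

Now fix $m$ and use induction on $n\geq m$. Suppose $[S_m,S_n]=0$ on $\C^2$. By lemma \ref{fuglede}, $[S_m,S_{n+1}]=0$ on $\Sigma_n$. This commutator is an entire function of $(u,v)$ with values in a finite dimensional subspace of $\mathcal A$. As $\Sigma_n$ is a product of two lines, it vanishes on all of $\C^2$.
\end{proof}

\begin{theorem}\label{main}
Let $L:\C\to P_4$ be a non-resonant exponential polynomial with $L(0)=1$. The following are equivalent.
\begin{enumerate}
\item $L$ is a family of solutions of the ABC equation.
\item The first non-zero Taylor coefficient of $L$ at $u=2$ is a multiple of $YY^*$, and for all $u,v\in\C$
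\begin{equation}\label{YBE}
L(u)_2L(u+v)_1L(v)_2=L(v)_1L(u+v)_2L(u)_1 .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1) and write $L=gR$ as in proposition \ref{normal}. Then $R(2)=\theta^{-1}I$ by \eqref{orbit}, which gives the statement about $u=2$.

Let $\Delta(u,v)$ be the left side of \eqref{YBE} minus the right side. By proposition \ref{steps}, the elements
\[
S_0(0,v)=S(1,R(v))\quad\text{and}\quad S_{2m}(0,v)=S(R(2m),R(2m+v))
\]
commute. So lemma \ref{cut} gives \eqref{YBE} for $R$ at $u=2m$. Multiplying by $g(2m)g(2m+v)g(v)$ we get
\[
\Delta(2m,v)=0\qquad(m\in\Z,\ v\in\C).
\]

If $L$ satisfies (i), lemma \ref{interp}(1) applies to $\Delta(\cdot,v)$ and we are done. If $L$ satisfies (ii), then $\Delta(u,v)^*=\Delta(\bar v,\bar u)$, so also $\Delta(u,2m)=0$. Fix $w\notin2\Z$. The function $u\mapsto\Delta(u,w-u)$ vanishes on $2\Z$ and on $w+2\Z$. Its frequencies are differences of frequencies of $L$, so they lie in $(-\pi,\pi)$. It is therefore zero by lemma \ref{interp}(2), and $\Delta=0$ by continuity.

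The converse is the fusion argument of \cite{KRS}. Divide \eqref{YBE} by the appropriate power of $u-2$ and let $u\to2$, to obtain
\[
I_2L(v+2)_1L(v)_2=L(v)_1L(v+2)_2I_1 .
\]
Multiplying by $1-I_2$ on the left and by $Y_1$ on the right gives \eqref{fam}.
\end{proof}

\begin{theorem}\label{commute}
For any non-resonant regular family, the scale invariant transfer matrices of definition \ref{Tu} satisfy $T^uT^{u'}=T^{u'}T^u$ on $\mathcal H$ whenever both are defined.
\end{theorem}
\begin{proof}
Graft the full binary tree of depth $2r$ on to each leaf of $s$. These trees are cofinal, so it suffices to treat one of them. All the $n(w)$ that occur are even. So by propositions \ref{exist} and \ref{normal}(a), $T^u$ acts as a multiple of
\[
\tau(u)=T(R(u+a_1),\dots,R(u+a_N)),
\]
with the $a_j$ independent of $u$.

The rest is Baxter's argument, as in \cite[\S2.4]{J1}. By theorem \ref{main}, $R$ satisfies \eqref{YBE}. For small $v$ the box $R(v)$ is invertible. Insert it and its inverse on the two horizontal strings of the product of $\tau(u)$ and $\tau(u+v)$. Equation \eqref{YBE} at $(u+a_j,v)$ moves $R(v)$ across the $j$th column and exchanges the two boxes there. After a full turn it cancels its inverse. So $\tau(u)$ commutes with $\tau(u+v)$ for small $v$, and for all $v$ by analyticity.
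\end{proof}

\section{Examples and counterexamples.}
\subsection{The quantum $SO(3)$ chain.}
Let $\mathcal P=\mathcal Q$, with loop parameter $d=1+\omega+\omega^{-1}>2$, $d\neq3$. Write $\omega=e^{2\eta}$, where $\eta>0$ or $\eta=\pi i/n$ with $n\geq7$. The solution $A(z)$, $B=A(z/\omega^2)$ of \cite[\S2.3]{J1} becomes, at $z=-\omega^{2-u}$,
\[
A=1+\frac{(d-1)\sinh\eta u}{\sinh\eta(2-u)}\,I+\frac{2\sinh\eta\,\sinh\eta u}{\cosh\eta(3-u)}\,E .
\]
Clearing denominators and scaling gives a regular family $L$ with no zeros, with exponents $0,\pm2\eta$, and with $L(u)^*=L(\bar u)$. It satisfies (ii). So theorem \ref{commute} contains Jones' commutation theorem for these $d$, without any appeal to the Izergin-Korepin model.

Here $\chi(L(u))$ is a multiple of $\sinh\eta(2+u)\cosh\eta(3-u)$. By proposition \ref{normal}(c), condition \eqref{good} therefore says that $-z$ is not an integer power of $-\omega$. This is the exact form of the sufficient condition $z\neq\pm\omega^n$ of \cite{J1}. At $d=2$ the element $H$ is not invertible, and there is no regular family.

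\begin{remark}
Jones also asks whether exotic subfactors carry solutions of the ABC equation. If $Y$ generates a copy of $\mathcal Q$ in $\mathcal P$, as the Temperley-Lieb vertex does, proposition \ref{normal}(d) shows that every non-resonant regular family already lies in $\mathcal Q$.
\end{remark}

\subsection{The case $d=3$.}
Now $\mathcal Q$ consists of the $SO(3)$-invariant tensors on $\C^3$. The space $Q_4$ has basis $1,E,\Pi$, where $\Pi$ is the flip, and $I=(1-\Pi)/2$. Put
\[
L(u)=1-\tfrac u2\,\Pi .
\]
Expanding gives
\begin{equation}\label{yang}
L(a)_2L(c)_1L(b)_2-L(b)_1L(c)_2L(a)_1=\tfrac12(a+b-c)(\Pi_1-\Pi_2).
\end{equation}
So $L$ satisfies \eqref{YBE}; it is Yang's solution. As $L(2)=2I$, it is a regular family.

\begin{proposition}\label{sharp}
Theorem \ref{main} is false if the interval in condition (ii) is replaced by $[-\pi/2,\pi/2]$.
\end{proposition}
\begin{proof}
Let $\phi(u)=u+\tan(\pi u/2)$ and $\hat L(u)=\cos(\pi u/2)L(\phi(u))$. This is an exponential polynomial with frequencies $\pm\pi/2$, with $\hat L(0)=1$ and $\hat L(u)^*=\hat L(\bar u)$. It is a family because $\phi(u+2)=\phi(u)+2$. Since $\phi$ is not additive, \eqref{yang} shows that it does not satisfy \eqref{YBE}.
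\end{proof}

We record some formulae for later use. The family $L$ is its own normalisation, so proposition \ref{normal} gives $\Phi L(u)=\F L(2-u)$. Also $\chi(L(u))=1+u/2$, and
\[
L(v)L(-v)=\frac{4-v^2}4,\qquad \F L(v)\,\F L(6-v)=\frac{v(6-v)}4 .
\]
So for $u\notin\Z$ the solution with $A=L(u)$ and $B=L(u+2)$ scales, and
\begin{equation}\label{level2}
\begin{gathered}
C=\frac{2+u}2\,\F L(2-u),\\
\alpha^{-1}(B)=\frac{4\,\F L(4-u)}{(2+u)(4-u)},\qquad
\alpha(A)=\frac{4\,\F L(-u)}{(2+u)(2-u)} .
\end{gathered}
\end{equation}

\subsection{Scale invariant transfer matrices that do not commute.}
Let $\mathcal S$ be the planar algebra of invariant tensors for the two dimensional irreducible representation of the symmetric group $\mathfrak S_3$. Choose an orthonormal basis $e_+,e_-$ of eigenvectors for the $3$-cycles, exchanged by a transposition. The cup is $e_+\otimes e_-+e_-\otimes e_+$ and the vertex is $Y'e_\pm=e_\mp\otimes e_\mp$. The $4$-box space has basis $E',I',H'$. Here $I'$ is the flip on vectors $e_\pm\otimes e_\pm$ and is zero on vectors $e_\pm\otimes e_\mp$, while $H'$ is zero on the former and the flip on the latter.

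The planar algebra $\mathcal S\otimes\mathcal Q$, with $d=3$ in $\mathcal Q$ and vertex $Y'\otimes Y$, satisfies our standing assumption. For $x,y\in Q_4$ put
\[
\langle x,y\rangle=I'\otimes x+H'\otimes y .
\]
Thus each line carries a sign, and two lines cross by $x$ if their signs agree and by $y$ if they differ.

\begin{theorem}\label{counter}
The polynomial $\tilde L(u)=\langle L(u),L(u+1)\rangle$ is a non-resonant family. For $u\notin\Z$ the solution with $A=\tilde L(u)$ and $B=\tilde L(u+2)$ scales. The scale invariant transfer matrices obtained from \eqref{moves} for two values $u,v\notin\Z$ do not commute if $v\neq u$ and $v\neq5-u$.
\end{theorem}
\begin{proof}
On basis vectors one sees that
\[
I'_1I'_2Y'_1=Y'_2H',\qquad H'_1H'_2Y'_1=Y'_2I',\qquad I'_1H'_2Y'_1=H'_1I'_2Y'_1=0 .
\]
So two solutions $(A,B,C)$ and $(A',B',C')$ in $\mathcal Q$ give a solution
\[
(\langle A,A'\rangle,\langle B,B'\rangle,\langle C',C\rangle).
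\]
Also $\langle x,y\rangle^{-1}=\langle x^{-1},y^{-1}\rangle$ and $\F\langle x,y\rangle=\langle\F y,\F x\rangle$, so that $\alpha\langle x,y\rangle=\langle\alpha(y),\alpha(x)\rangle$. The only frequency of $\tilde L$ is $0$. This proves the first two assertions.

Consider the full binary tree with four leaves. Its $j$th box is
\[
\langle x^{(j)}(u+1),x^{(j)}(u)\rangle,
\]
where $x^{(1)},\dots,x^{(4)}$ are the elements $\alpha^{-1}(B),C,C,\alpha(A)$ of \eqref{level2}. They have the form $x^{(j)}(u)=k_j(u)(E+s_j\Pi)$, with
\[
(s_1,\dots,s_4)=\Bigl(\frac u2-2,\frac u2-1,\frac u2-1,\frac u2\Bigr),\qquad k_2=k_3,\qquad \frac{k_1}{k_4}=\frac{2-u}{4-u}.
\]
Let $\xi=e_+\otimes e_-\otimes e_+\otimes e_-+e_-\otimes e_+\otimes e_-\otimes e_+$, an invariant vector. Summing over the sign of the horizontal line, we see that the transfer matrix preserves $\xi\otimes Q_4$ and acts there by
\begin{equation}\label{twoterms}
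\begin{split}
&T\bigl(x^{(1)}(u),x^{(2)}(u+1),x^{(3)}(u),x^{(4)}(u+1)\bigr)\\
&\quad+T\bigl(x^{(1)}(u+1),x^{(2)}(u),x^{(3)}(u+1),x^{(4)}(u)\bigr).
\end{split}
\end{equation}

For arbitrary $s_j$ we have
\[
T(E+s_1\Pi,\dots,E+s_4\Pi)=\sum_{J\subseteq\{1,2,3,4\}}\gamma_J\prod_{j\notin J}s_j ,
\]
where $\gamma_\emptyset=3$ and otherwise $\gamma_J$ permutes the tensor factors in $J$ cyclically. The group $\mathfrak S_4$ acts on $Q_4$ by permuting the three pairings. Restrict to the two dimensional irreducible summand $W$. There, writing $r=\gamma_{123}$,
\begin{gather*}
\gamma_{12}=\gamma_{34},\qquad \gamma_{13}=\gamma_{24}=\gamma_{1234},\qquad \gamma_{14}=\gamma_{23}=-\gamma_{12}-\gamma_{13},\\
\gamma_{134}=r,\qquad \gamma_{124}=\gamma_{234}=r^{-1},\qquad r+r^{-1}=-1 .
\end{gather*}
The operators $\gamma_{12},\gamma_{13},r-r^{-1}$ are a basis of the traceless operators on $W$. In this basis the traceless part of the sum has coordinates
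\[
\Bigl((s_1-s_3)(s_2-s_4),\ \ (s_1-s_2)(s_3-s_4)+1,\ \ \tfrac12(s_2+s_4-s_1-s_3)\Bigr).
\]
Replacing $u$ by $u+1$ in the $j$th box adds $1/2$ to $s_j$. So the traceless part of \eqref{twoterms} on $W$ is $F(u)N+G(u)N'$, where
\[
N=\bigl(1,\tfrac{13}4,\tfrac32\bigr),\qquad N'=\bigl(1,\tfrac54,\tfrac12\bigr),
\]
and $F$, $G$ are the corresponding products of the $k_j$. These are non-zero, and
\[
\frac{F(u)}{G(u)}=\frac{k_1(u)k_4(u+1)}{k_4(u)k_1(u+1)}=\frac{(2-u)(3-u)}{(4-u)(1-u)}=1+\frac2{(u-1)(u-4)} .
\]
Two traceless $2\times2$ matrices commute only if they are linearly dependent, and $N,N'$ are independent. So commutation forces $F(u)/G(u)=F(v)/G(v)$, that is, $v=u$ or $v=5-u$.
\end{proof}

\begin{remark}\label{open}
The family in proposition \ref{sharp} is a reparametrisation of $L$, so when all the $c_j$ are equal its transfer matrices still commute. We do not know whether this is so for every resonant regular family. The question includes families whose degree is large compared with the order of a root of unity.
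\end{remark}

\end{document}
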